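\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\zev}{\mathbf{0}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\braket}[2]{\langle #1|#2\rangle}

\begin{document}

\title[Well-posedness of the 2D concentrated NLS: a short proof]{A short proof of well-posedness for the two-dimensional Schr\"odinger equation with concentrated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

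\begin{abstract}
We give a short proof of the results of Carlone, Correggi and Tentarelli on the planar Schr\"odinger equation with a nonlinearity concentrated at a point: local existence and uniqueness, conservation of mass and energy, and global existence in the defocusing case. The solution is built by Galerkin's method. The Volterra equation for its charge is deduced afterwards and serves only for uniqueness, so that no fractional regularity of the charge is needed. The proof covers every datum of finite energy and every positive power.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

When a medium responds nonlinearly only in a region much smaller than the wavelength, as happens near an impurity in a semiconductor or a defect in an optical material, it is natural to shrink that region to a point. One obtains a nonlinear Schr\"odinger (NLS) equation with \emph{concentrated nonlinearity}, formally
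\begin{equation}\label{eq:formal}
 i\partial_t\psi_t=(-\Delta+\mu\,\delta)\psi_t,
\end{equation}
where the coupling $\mu$ depends on the behavior of $\psi_t$ at the support of $\delta$. We refer to the review \cite{T} for the physical background.

The Cauchy problem was solved by Adami and Teta \cite{AT} in 1D and by Adami, Dell'Antonio, Figari and Teta \cite{ADFT} in 3D. The 2D case is due to Carlone, Correggi and Tentarelli \cite{CCT}. To our knowledge theirs is the only proof available, and the later analysis of blow-up in \cite{ACCT} rests on it. In all three dimensions one first solves a Volterra equation for a scalar function $q(t)$, the \emph{charge}, and then shows that $q$ is regular enough to generate a wave function of finite energy. The second step is hard in 2D, because the Volterra kernel gains no Sobolev regularity.

In this paper we avoid that step by constructing the wave function first. The nonlinearity depends only on the charge, which is a bounded linear functional on the energy space. It therefore passes to weak limits, and existence follows from the energy bound alone.

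\subsection{The model}\label{sec:model}

After a translation, the interaction sits at the origin. We denote by $\braket{\cdot}{\cdot}$ the scalar product of $L^2(\R^2)$, antilinear in the first entry. The Fourier transform is unitary and $p=|\pv|$. Let
\[
 G(\xv)=\frac{1}{2\pi}K_0(|\xv|),\qquad \widehat G(\pv)=\frac{1}{2\pi(p^2+1)},
\]
be the Green function of $1-\Delta$. The energy space is the form domain of the linear point interactions \cite{AGHH,CCT}, i.e.,
\[
 V:=\big\{\psi=\phi_\psi+q_\psi G\ \big|\ \phi_\psi\in H^1(\R^2),\ q_\psi\in\C\big\},\qquad
 \|\psi\|_V^2:=\|\phi_\psi\|_{H^1}^2+|q_\psi|^2 .
\]
Since $G\in L^2\setminus H^1$, the regular part $\phi_\psi$ and the charge $q_\psi$ are determined by $\psi$. Thus $V\simeq H^1\oplus\C$ is a separable Hilbert space, continuously and densely embedded in $L^2$.

Fix $\beta_0\in\R$ and $\sigma>0$, let $\gamma$ be the Euler constant, and set
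\[
 W(r):=\frac{\beta_0}{\sigma+1}\,r^{\sigma+1}+\frac{\gamma-\log2}{2\pi}\,r,\qquad
 g(q):=W'(|q|^2)\,q=\Big(\beta_0|q|^{2\sigma}+\frac{\gamma-\log 2}{2\pi}\Big)q .
\]
For $\chi,\psi\in V$, the nonlinear form and the energy are
\begin{align}
 \F[\chi,\psi]&:=\braket{\phi_\chi}{\phi_\psi}_{H^1}-\braket{\chi}{\psi}+q_\chi^*\,g(q_\psi),\label{eq:form}\\
 E(\psi)&:=\|\phi_\psi\|_{H^1}^2+W(|q_\psi|^2).\label{eq:energy}
\end{align}
In \cite{CCT} the space $V$ and the form $\F$ are written with the Green function of $\lambda-\Delta$. Neither depends on $\lambda>0$ (see, e.g., \cite[Sect.~2.2]{ACCT}), and we have taken $\lambda=1$.

The rigorous version of \eqref{eq:formal} is the weak Cauchy problem
\begin{equation}\label{eq:cauchy}
 \boxed{\ i\frac{\diff}{\diff t}\braket{\chi}{\psi_t}=\F[\chi,\psi_t]\quad\text{for all }\chi\in V,\qquad \psi_{t=0}=\psi_0.\ }
\end{equation}
A \emph{solution} on $[0,T]$ is a map $t\mapsto\psi_t=\phi_t+q(t)G\in V$ which satisfies \eqref{eq:cauchy} at every $t\in[0,T]$ and whose charge $q$ is bounded. A solution on a half-open interval is one whose restrictions to the intervals $[0,T]$ contained in it are solutions.

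Let $U_0(t)=e^{it\Delta}$. We will see that solutions are given by the Duhamel formula
\begin{equation}\label{eq:duhamel}
 \psi_t=U_0(t)\psi_0+i\int_0^t\diff\tau\;q(\tau)\,U_0(t-\tau)\delta,
 \qquad (U_0(t)\delta)(\xv)=\frac{e^{i|\xv|^2/4t}}{4\pi i t},
\end{equation}
where the integral converges in $H^{-2}(\R^2)$. This is the ansatz of \cite{CCT}. We will also see that $q$ solves the \emph{charge equation}
\begin{equation}\label{eq:charge}
 \boxed{\ q+\I*\Big(4\pi\beta_0|q|^{2\sigma}q-2\big(\log2-\gamma+\tfrac{i\pi}{4}\big)q\Big)=4\pi\,\I*h .\ }
\end{equation}
Here $(f_1*f_2)(t)=\int_0^t\diff\tau\,f_1(t-\tau)f_2(\tau)$, the kernel
\[
 \I(t):=\int_0^\infty\diff a\;\frac{t^{a-1}}{\Gamma(a)}
\]
is the Volterra function of order $-1$, and $h$ is the value of the free evolution at the origin:
\begin{equation}\label{eq:h}
 h(t)=(U_0(t)\psi_0)(\zev):=\lim_{K\to\infty}\frac1{2\pi}\int_{p<K}\diff\pv\;e^{-ip^2t}\,\widehat{\psi_0}(\pv).
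\end{equation}
The limit exists in $L^2(\R,\diff t)$, by Lemma \ref{lem:h} below.

\subsection{Main results}

The following statements contain Theorems 1.1--1.3 and Proposition 1.1 of \cite{CCT}.

\subsubsection{Local well-posedness and conservation laws}

We begin with the results that hold for either sign of $\beta_0$.

\begin{teo}[Local well-posedness]\label{teo:local}
\mbox{}\\
Let $\psi_0\in V$ and $\sigma>0$. Then \eqref{eq:cauchy} has a solution on $[0,T]$ for some $T>0$. On any interval $[0,T]$ where a solution exists, it is unique and is given by \eqref{eq:duhamel}. Its charge is continuous and is the only solution of \eqref{eq:charge} in $L^\infty(0,T)$. If $\widehat{\phi_0}\in L^1(\R^2)$, then \eqref{eq:charge} holds at every $t\in(0,T]$, and not just almost everywhere.
\end{teo}

\begin{rem}[Assumptions]
\mbox{}\\
In \cite{CCT} it is required that $\sigma\geq\frac12$ and that $(1+p^\epsilon)\widehat{\phi_0}\in L^1(\R^2)$ for some $\epsilon>0$. The authors suggest that both conditions may be technical \cite[Remarks 1.4 and 1.5]{CCT}, and Theorem \ref{teo:local} confirms this. As in that paper, at $t=0$ equation \eqref{eq:charge} is read as a limit from the right.
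\end{rem}

\begin{rem}[Uniqueness class]
\mbox{}\\
Solutions with bounded charge form the class in which uniqueness is stated in \cite[Remark 1.3]{CCT}. No bound on $\phi_t$ is assumed. The charge is automatically bounded if the functions $t\mapsto\braket{\chi}{\psi_t}$ are $C^1$, as one sees from \eqref{eq:test1} with a Schwartz function $\chi$ such that $\chi(\zev)=1$.
\end{rem}

\begin{teo}[Conservation laws]\label{teo:cons}
\mbox{}\\
Every solution of \eqref{eq:cauchy} on $[0,T]$ belongs to $C([0,T];V)$ and satisfies
\[
 \|\psi_t\|_2=\|\psi_0\|_2,\qquad E(\psi_t)=E(\psi_0),\qquad t\in[0,T].
\]
\end{teo}

\subsubsection{Global well-posedness and blow-up alternative}

By Theorem \ref{teo:local}, each datum has a unique maximal solution. We denote its interval of existence by $[0,T_*)$.

\begin{teo}[Global well-posedness]\label{teo:global}
\mbox{}\\
If $\beta_0>0$, then $T_*=+\infty$ for all $\psi_0\in V$ and $\sigma>0$, and the solution is bounded in $V$.
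\end{teo}

\begin{pro}[Blow-up alternative]\label{pro:blowup}
\mbox{}\\
Let $\beta_0<0$, $\psi_0\in V$ and $\sigma>0$. If $T_*<+\infty$, then
\[
 \limsup_{t\to T_*}|q(t)|=\limsup_{t\to T_*}\|\phi_t\|_{H^1}=+\infty .
\]
\end{pro}

\section{Proofs}

We proceed as follows:
\begin{enumerate}[(i)]
 \item in Sect.~\ref{sec:prelim} we modify the nonlinearity for large charges, so that the energy becomes coercive, and prove four elementary lemmas;
 \item in Sect.~\ref{sec:charge} we deduce \eqref{eq:duhamel} and the charge equation from the weak equation, which gives uniqueness;
 \item in Sect.~\ref{sec:local} we solve the modified problem by Galerkin's method and prove Theorem \ref{teo:local};
 \item in Sect.~\ref{sec:cons} we obtain the conservation laws by reversing time;
 \item in Sect.~\ref{sec:global} we prove Theorem \ref{teo:global} and Proposition \ref{pro:blowup}.
\end{enumerate}

For comparison, the proof in \cite{CCT} goes through the auxiliary fact that $q\in H^{1/2}(0,T)$. This takes a contraction argument in $C\cap H^{1/2}$ and a logarithmic modulus of continuity to glue time intervals. The conservation laws then come from explicit computations with $\dot q\in H^{-1/2}$. We neither use nor reprove this regularity. Besides textbook functional analysis and ODE theory, we only need the injectivity of the Laplace transform.

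The general devices we use are known. Existence by compactness, followed by conservation laws through uniqueness and time reversal, is the classical energy method for NLS equations \cite[Sect.~3.3]{C}, \cite{OSY}. For point nonlinearities in 1D, where the energy space is $H^1$, it appears in the work of Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV}. The closest scheme to ours is that of Lee and Rout \cite{LR} on the circle: they smooth the delta to get existence and use a Volterra equation to get uniqueness. A point nonlinearity is modified at large amplitudes by Komech and Komech \cite{KK}. The Laplace transform is mentioned as a route to the charge equation in \cite[Sect.~2.2]{CCT}, with reference to Adami's thesis \cite{A}. Our contribution is to run this scheme directly in $V$, where the approximation needs no smoothing of the interaction and a single identity, \eqref{eq:test2}, yields the charge equation for weak solutions.

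\subsection{Preliminary results}\label{sec:prelim}

For $R>0$ we set
\[
 W_R(r):=W(r)+(r-R^2)_+^{\sigma+2},\qquad g_R(q):=W_R'(|q|^2)\,q,\qquad k_R(q):=4\pi g_R(q)-\frac{i\pi}{2}\,q .
\]
The functions $g_R$ and $k_R$ are locally Lipschitz on $\C$. We define $\F_R$ and $E_R$ by putting $g_R$ and $W_R$ in \eqref{eq:form} and \eqref{eq:energy}, and we call $(P_R)$ the problem \eqref{eq:cauchy} with $\F_R$ in place of $\F$.

As long as $|q|\leq R$, the two problems and the two energies coincide, and $k_R(q)$ is the function convolved with $\I$ on the l.h.s.\ of \eqref{eq:charge}. On the other hand, $W_R(r)\to+\infty$ as $r\to+\infty$ for any $\beta_0$, so the sublevel sets of $E_R$ are bounded in $V$. We also note that
\begin{equation}\label{eq:bound}
 |\F_R[\chi,\psi]|\leq C\|\chi\|_V\qquad\text{uniformly for $\psi$ in a bounded subset of $V$.}
\end{equation}

\begin{lem}[Weak limits]\label{lem:weak}
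\mbox{}\\
Let $(\psi^n)$ be bounded in $V$, and assume that $\braket{\chi}{\psi^n}$ converges for every $\chi$ in a dense subset $D$ of $V$. Then $\psi^n$ converges weakly in $V$ to the only $\psi\in V$ such that $\braket{\chi}{\psi}=\lim_n\braket{\chi}{\psi^n}$ for all $\chi\in D$. Moreover, for every $\chi\in V$,
\begin{gather*}
 q_{\psi^n}\to q_\psi,\qquad \F_R[\chi,\psi^n]\to\F_R[\chi,\psi],\\
 \|\psi\|_2\leq\liminf_n\|\psi^n\|_2,\qquad E_R(\psi)\leq\liminf_n E_R(\psi^n).
\end{gather*}
\end{lem}

\begin{proof}
Every subsequence has a further subsequence that converges weakly in $V$, and hence in $L^2$. Since $D$ is dense in $L^2$, all these limits coincide, so $\psi^n\rightharpoonup\psi$ in $V$. This means that $\phi_{\psi^n}\rightharpoonup\phi_\psi$ in $H^1$ and $q_{\psi^n}\to q_\psi$ in $\C$. The other claims follow from the continuity of $g_R$ and $W_R$ and the weak lower semicontinuity of norms.
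\end{proof}

Next we evaluate the form on two kinds of test functions. For $s>0$, let $\chi_s$ be the Green function of $is-\Delta$, i.e.,
\[
 \widehat{\chi_s}(\pv):=\frac{1}{2\pi(p^2+is)} .
\]

\begin{lem}[Test functions]\label{lem:test}
\mbox{}\\
Let $\psi=\phi+qG\in V$, $\chi\in H^2(\R^2)$ and $s>0$. Then $\chi_s\in V$ and
\begin{align}
 \F_R[\chi,\psi]&=\braket{-\Delta\chi}{\psi}-\chi(\zev)^*q,\label{eq:test1}\\
 \F_R[\chi_s,\psi]&=is\braket{\chi_s}{\psi}+\frac{q\log s+k_R(q)}{4\pi}.\label{eq:test2}
\end{align}
\end{lem}

\begin{proof}
We have $q_\chi=0$ and $\braket{\chi}{\phi}_{H^1}=\braket{(1-\Delta)\chi}{\psi-qG}$. As $(1-\Delta)G=\delta$, this gives \eqref{eq:test1}.

In Fourier variables one sees that $(1-\Delta)(\chi_s-G)=(1-is)\chi_s\in L^2$. Hence $\chi_s$ belongs to $V$, has charge $1$, and
\[
 \F_R[\chi_s,\psi]=(1+is)\braket{\chi_s}{\psi-qG}-\braket{\chi_s}{\psi}+g_R(q).
\]
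To get \eqref{eq:test2} it remains to compute, with $\varrho=p^2$,
\[
 (1+is)\braket{\chi_s}{G}=\frac1{4\pi}\int_0^\infty\diff\varrho\,\Big(\frac1{\varrho-is}-\frac1{\varrho+1}\Big)
 =-\frac1{4\pi}\Big(\log s-\frac{i\pi}{2}\Big).\qedhere
\]
\end{proof}

The last two lemmas concern the kernel and the source term in \eqref{eq:charge}. We write $\LL f(s):=\int_0^\infty\diff t\,e^{-st}f(t)$ for the Laplace transform, which we use only for real $s$.

\begin{lem}[Volterra kernel]\label{lem:I}
\mbox{}\\
The function $\I$ is positive, integrable on $(0,T)$ and bounded on $[\epsilon,T]$ whenever $0<\epsilon<T$, and
\begin{equation}\label{eq:LI}
 \LL\I(s)=\frac{1}{\log s},\qquad s>1 .
\end{equation}
If $k:\C\to\C$ is locally Lipschitz and $f$ is given, then $q+\I*k(q)=f$ has at most one solution in $L^\infty(0,T)$.
\end{lem}

\begin{proof}
Tonelli's theorem gives $\LL\I(s)=\int_0^\infty\diff a\,s^{-a}=1/\log s$. In particular, $\I\in L^1(0,T)$ for all $T$. The increasing function $t\,\I(t)$ is then finite everywhere, which gives the bound on $[\epsilon,T]$.

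The difference $u$ of two bounded solutions satisfies $|u|\leq L\,\I*|u|$ for some constant $L$. Hence, by \eqref{eq:LI},
\[
 \|e^{-st}u\|_{L^\infty(0,T)}\leq\frac{L}{\log s}\,\|e^{-st}u\|_{L^\infty(0,T)},
\]
and choosing $s>e^L$ we get $u=0$.
\end{proof}

\begin{lem}[Free evolution at the origin]\label{lem:h}
\mbox{}\\
For $\psi_0\in V$ the limit \eqref{eq:h} exists in $L^2(\R)$, and
\begin{equation}\label{eq:Lh}
 \LL h(s)=-i\braket{\chi_s}{\psi_0},\qquad s>0 .
\end{equation}
If $\widehat{\phi_0}\in L^1(\R^2)$, the limit also exists at every $t>0$, and $|h(t)|\leq C(1+1/t)$.
\end{lem}

\begin{proof}
In polar coordinates, the expression under the limit in \eqref{eq:h} equals
\[
 \int_0^{K^2}\diff\varrho\;e^{-i\varrho t}b(\varrho),\qquad
 b(\varrho):=\frac1{4\pi}\int_0^{2\pi}\diff\vartheta\;\widehat{\psi_0}(\sqrt\varrho\cos\vartheta,\sqrt\varrho\sin\vartheta).
\]
By the Cauchy--Schwarz inequality $b\in L^2(0,\infty)$, so Plancherel's theorem gives convergence in $L^2(\R)$. Since $e^{-st}\in L^2(0,\infty)$, it follows that
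\[
 \LL h(s)=\lim_{K\to\infty}\frac1{2\pi}\int_{p<K}\diff\pv\;\frac{\widehat{\psi_0}(\pv)}{s+ip^2}=-i\braket{\chi_s}{\psi_0}.
\]
If $\widehat{\phi_0}\in L^1$, the contribution of $\phi_0$ to \eqref{eq:h} converges absolutely and is bounded in $t$. That of $G$ is $\frac1{4\pi}\int_0^\infty\diff\varrho\,e^{-i\varrho t}(1+\varrho)^{-1}$. One integration by parts shows that it converges for $t>0$ and has modulus at most $1/(2\pi t)$.
\end{proof}

\subsection{From the weak equation to the charge equation}\label{sec:charge}

We use the injectivity of the Laplace transform in the following form \cite[Ch.~II]{W}: if $e^{-2t}f\in L^1(0,\infty)$ and $\LL f(s)=0$ for all $s\geq2$, then $f=0$ almost everywhere.

\begin{pro}[Representation and uniqueness]\label{pro:repr}
\mbox{}\\
Let $\psi_t$ solve $(P_R)$ on $[0,\infty)$, and assume that $\limsup_{t\to\infty}\|\psi_t\|_V<\infty$. Then \eqref{eq:duhamel} holds for all $t\geq0$, and
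\begin{equation}\label{eq:chargeR}
 q+\I*k_R(q)=4\pi\,\I*h\qquad\text{a.e.\ on }(0,\infty).
\end{equation}
For each datum $\psi_0\in V$ there is at most one such solution.
\end{pro}

\begin{proof}
The assumptions imply that $q$ is bounded on $[0,\infty)$. Fix $T>0$. For each $\chi\in H^1$ the function $\braket{\chi}{\psi_t}$ is continuous, so $\psi_t$ is bounded in $H^{-1}$ on $[0,T]$ by the uniform boundedness principle. Then \eqref{eq:test1} gives $|\frac{\diff}{\diff t}\braket{\chi}{\psi_t}|\leq C\|\chi\|_{H^3}$ for $\chi\in H^3$. Hence $t\mapsto\psi_t$ is Lipschitz from $[0,T]$ to $H^{-3}$ and, again by \eqref{eq:test1},
\[
 i\partial_t\psi_t=-\Delta\psi_t-q(t)\delta\qquad\text{in $H^{-3}$, for a.e.\ }t.
\]
In particular $q$ is measurable. It follows that $U_0(-t)\psi_t$ is Lipschitz in $H^{-3}$, with derivative $iq(t)U_0(-t)\delta$. Integration gives \eqref{eq:duhamel}.

Now let $s\geq2$. By \eqref{eq:test2},
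\[
 4\pi i\,\frac{\diff}{\diff t}\Big(e^{-st}\braket{\chi_s}{\psi_t}\Big)=e^{-st}\big(q(t)\log s+k_R(q(t))\big).
\]
The r.h.s.\ is bounded and integrable on $(0,\infty)$, and $e^{-st}\braket{\chi_s}{\psi_t}\to0$ as $t\to\infty$. Integrating and using \eqref{eq:Lh}, we find
\[
 4\pi\,\LL h(s)=\log s\;\LL q(s)+\LL\big(k_R(q)\big)(s).
\]
We divide by $\log s$ and recall \eqref{eq:LI}. The functions $\I$, $h$, $q$ and $k_R(q)$ are integrable against $e^{-2t}$, so the result says that the two sides of \eqref{eq:chargeR} have the same Laplace transform. This proves \eqref{eq:chargeR}.

By Lemma \ref{lem:I}, two such solutions with the same datum have the same charge almost everywhere. By \eqref{eq:duhamel} they coincide at all times.
\end{proof}

\subsection{Local well-posedness}\label{sec:local}

We first solve the modified problem for all positive times.

\begin{pro}[Solution of the modified problem]\label{pro:galerkin}
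\mbox{}\\
Let $\psi_0\in V$ and $R>0$. Then $(P_R)$ has a solution $\psi^R_t$ on $[0,\infty)$ which is bounded and weakly continuous in $V$ and satisfies
\begin{equation}\label{eq:ineq}
 \|\psi^R_t\|_2\leq\|\psi_0\|_2,\qquad E_R(\psi^R_t)\leq E_R(\psi_0),\qquad t\geq0 .
\end{equation}
In particular its charge is continuous. Every solution of $(P_R)$ on an interval $[0,T]$ with datum $\psi_0$ coincides there with $\psi_t^R$.
\end{pro}

\begin{proof}
\emph{Step 1: approximation.} Choose a dense sequence $(e_j)$ in $V$ with $e_1=\psi_0$. Let $V_n$ be the span of $e_1,\dots,e_n$, and let $D=\bigcup_nV_n$. We look for $u^n_t\in V_n$ such that
\begin{equation}\label{eq:ode}
 i\braket{\chi}{\dot u^n_t}=\F_R[\chi,u^n_t]\quad\text{for all }\chi\in V_n,\qquad u^n_0=\psi_0 .
\end{equation}
In an $L^2$-orthonormal basis of $V_n$ this is an ODE with a locally Lipschitz vector field, so it has a maximal $C^1$ solution. The imaginary part of \eqref{eq:ode} with $\chi=u_t^n$, and its real part with $\chi=\dot u_t^n$, give respectively
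\[
 \frac{\diff}{\diff t}\|u_t^n\|_2^2=0,\qquad\frac{\diff}{\diff t}\Big(E_R(u^n_t)-\|u^n_t\|_2^2\Big)=0 .
\]
Thus $\|u^n_t\|_2=\|\psi_0\|_2$ and $E_R(u^n_t)=E_R(\psi_0)$. The sublevel sets of $E_R$ are bounded, so $u^n_t$ exists for all $t\geq0$ and is bounded in $V$ uniformly in $n$ and $t$.

\emph{Step 2: passage to the limit.} For each $j$, the functions $t\mapsto\braket{e_j}{u^n_t}$ with $n\geq j$ are uniformly bounded, and they are uniformly Lipschitz by \eqref{eq:bound} and \eqref{eq:ode}. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence $\braket{\chi}{u^n_t}$ converges for all $\chi\in D$ and $t\geq0$, and the limit is continuous in $t$.

By Lemma \ref{lem:weak}, $u^n_t\rightharpoonup\psi^R_t$ in $V$ for every $t$, where $\psi^R_t$ is bounded in $V$ and satisfies \eqref{eq:ineq}. The same lemma, applied to $\psi^R_{t_n}$ with $t_n\to t$, shows that $\psi^R_t$ is weakly continuous and that $\F_R[\chi,\psi_t^R]$ is continuous in $t$ for all $\chi\in V$.

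We now integrate \eqref{eq:ode} in time and let $n\to\infty$. Lemma \ref{lem:weak}, \eqref{eq:bound} and dominated convergence give
\[
 i\braket{\chi}{\psi^R_t-\psi_0}=\int_0^t\diff\tau\;\F_R[\chi,\psi^R_\tau]
\]
for $\chi\in D$. By \eqref{eq:bound} and density, this extends to all $\chi\in V$. The integrand is continuous, so $\psi^R_t$ solves $(P_R)$.

\emph{Step 3: uniqueness.} Let $\psi_t$ solve $(P_R)$ on $[0,T]$ with datum $\psi_0$. Continue it for $t\geq T$ by the solution that Steps 1 and 2 produce from the datum $\psi_T\in V$. At $t=T$ both one-sided derivatives of $i\braket{\chi}{\psi_t}$ equal $\F_R[\chi,\psi_T]$. We thus obtain a solution on $[0,\infty)$, which is bounded in $V$ for $t\geq T$. By Proposition \ref{pro:repr} it equals $\psi^R_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:local}]
Take $R>|q_{\psi_0}|$. The charge of $\psi^R_t$ is continuous, so its modulus stays below $R$ on some interval $[0,T]$. On that interval $\psi^R_t$ solves \eqref{eq:cauchy}.

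Conversely, let $\psi_t$ be any solution of \eqref{eq:cauchy} on any interval $[0,T]$. It solves $(P_R)$ for large $R$, so Proposition \ref{pro:galerkin} gives
\begin{equation}\label{eq:identify}
 \psi_t=\psi_t^R\quad\text{on }[0,T],\qquad\text{for every }R>\sup_{[0,T]}|q| .
\end{equation}
This proves uniqueness and the continuity of $q$. Proposition \ref{pro:repr}, applied to $\psi^R_t$, gives \eqref{eq:duhamel} and \eqref{eq:chargeR}. On $(0,T)$ the latter is \eqref{eq:charge}, which has no other solution in $L^\infty(0,T)$ by Lemma \ref{lem:I}.

Finally, let $\widehat{\phi_0}\in L^1$. It suffices to check that both sides of \eqref{eq:charge} are continuous on $(0,T]$. The convolution of an integrable function with a bounded one is continuous, which settles the l.h.s. By Lemmas \ref{lem:I} and \ref{lem:h} it also settles the r.h.s., because for every $\epsilon>0$
\[
 \I*h=\I*\big(h\mathbf 1_{[\epsilon,T]}\big)+\big(\I\mathbf 1_{[\epsilon,T]}\big)*\big(h\mathbf 1_{(0,\epsilon)}\big)\qquad\text{on }(2\epsilon,T].\qedhere
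\]
\end{proof}

\subsection{Conservation laws}\label{sec:cons}

Uniqueness and time reversal now turn the inequalities \eqref{eq:ineq} into equalities.

\begin{proof}[Proof of Theorem \ref{teo:cons}]
By \eqref{eq:identify} and \eqref{eq:ineq}, every solution of \eqref{eq:cauchy}, whatever its datum, satisfies
\begin{equation}\label{eq:decrease}
 \|\psi_t\|_2\leq\|\psi_0\|_2,\qquad E(\psi_t)\leq E(\psi_0).
\end{equation}
Since $G$ and $W$ are real, complex conjugation preserves $V$, the mass and the energy, and $\F[\chi^*,\psi^*]=\F[\chi,\psi]^*$. Hence, for fixed $t\in(0,T]$, the map $\tau\mapsto\psi_{t-\tau}^*$ is a solution on $[0,t]$ with datum $\psi_t^*$. Applying \eqref{eq:decrease} to it at $\tau=t$ gives the opposite inequalities.

It follows that $\|\psi_t\|_V^2=E(\psi_0)-W(|q(t)|^2)+|q(t)|^2$ is continuous in $t$. By \eqref{eq:identify}, $\psi_t$ is also weakly continuous in the Hilbert space $V$. It is therefore strongly continuous.
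\end{proof}

\subsection{Global well-posedness and blow-up alternative}\label{sec:global}

Both remaining statements follow from the fact that a solution can be continued as long as its charge stays bounded.

\begin{proof}[Proof of Theorem \ref{teo:global} and Proposition \ref{pro:blowup}]
Suppose that $T_*<+\infty$ and $\sup_{[0,T_*)}|q|<R$ for some $R$. By \eqref{eq:identify}, $\psi_t=\psi_t^R$ on $[0,T_*)$. The charge of $\psi^R_t$ is continuous on $[0,\infty)$, so its modulus stays below $R$ up to some time larger than $T_*$. Then $\psi^R_t$ solves \eqref{eq:cauchy} beyond $T_*$, contradicting maximality. Since $q$ is continuous on $[0,T_*)$, we have shown that
\begin{equation}\label{eq:alt}
 T_*<+\infty\quad\Longrightarrow\quad\limsup_{t\to T_*}|q(t)|=+\infty .
\end{equation}

By Theorem \ref{teo:cons}, $\|\phi_t\|_{H^1}^2+W(|q(t)|^2)=E(\psi_0)$ on $[0,T_*)$. If $\beta_0>0$, then $W(r)\to+\infty$ as $r\to+\infty$. Hence $\psi_t$ is bounded in $V$, and \eqref{eq:alt} forces $T_*=+\infty$. If $\beta_0<0$, then $W(r)\to-\infty$, so $\|\phi_t\|_{H^1}$ diverges along every sequence of times along which $|q(t)|$ does. Together with \eqref{eq:alt}, this proves Proposition \ref{pro:blowup}.
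\end{proof}

\end{document}
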